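\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Stability of the catenoid away from the collar]{On stability of the catenoid away from the collar: a proof by characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Krieger and Lindblad that a small radial perturbation of the catenoid, placed at distance $\lambda$ from the collar, evolves smoothly under hyperbolic vanishing mean curvature flow up to time $\lambda-C_1$. The proof is a maximum principle for two angles, and it also covers large profiles.
\end{abstract}

\maketitle

\section{Introduction}

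A time-like graph $z=\phi(t,r)$ over $\R^{2+1}$, with $r=|x|$, has vanishing mean curvature in Minkowski space precisely when
\begin{equation}\label{eq:main}
\frac{\partial}{\partial t}\Big[\frac{\phi_t}{\sqrt L}\Big]-\frac1r\frac{\partial}{\partial r}\Big[\frac{r\phi_r}{\sqrt L}\Big]=0,\qquad L=1+\phi_r^2-\phi_t^2 .
\end{equation}
Here time-like means $L>0$. Among the static solutions are the plane, whose stability was proved in \cite{Bren}, \cite{Lin}, and the upper half of the \emph{catenoid},
\[
Q(r)=\log\big(r+\sqrt{r^2-1}\big),\qquad r>1,
\]
which meets the lower half along the collar $r=1$.

The catenoid is an unstable minimal surface \cite{FS}. Krieger and Lindblad \cite[Theorem 3.1]{KL} showed that, for a class of perturbations coming from far away, no singularity can form before the perturbation gets close to the collar. More precisely, if a small radial profile is rescaled so as to live in $\lambda<r<2\lambda$, then the solution exists for $0\le t\le\lambda-C_1$, where neither $C_1$ nor the smallness threshold depends on $\lambda$. Their proof uses commuting vector fields and the null structure, in a bootstrap which couples energy, boosted energy and dispersive estimates with at least ten derivatives. The later works \cite{DKSW}, and \cite{LOS}, \cite{OS} in higher dimensions, treat the different problem of stability for all time on a set of data of codimension one.

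Our purpose is to show that the theorem of \cite{KL} needs no decay estimate. We use as unknowns the angles $u,v$ which the two radial null directions of the graph make with the horizontal. Along characteristics, $\sin u$ and $\sin v$ change at a rate of at most $(|\sin u|+|\sin v|)/2r$. Since $r\ge\lambda-t$ on the support of the perturbation, their maximum there grows at most by the factor $\lambda/(\lambda-t)$. It starts at size $O(1/\lambda)$, so it stays below $1$ until time $\lambda-O(1)$. As long as it does, the derivatives of $u,v$ obey a linear differential inequality and cannot blow up. This argument gives the theorem with $C_1=2$, and in fact with any $C_1>1$.

The tools are classical. The weighting of derivatives of Riemann invariants goes back to Lax \cite{Lax}, and the absence of gradient blow-up for linearly degenerate diagonal systems to Rozhdestvenskii and Sidorenko \cite{RS}; Lemma~\ref{lem:der} is an instance of their computation. Null directions and characteristics are standard for relativistic strings, see for example \cite{KSZ}, \cite{NT}, and have been used for axially symmetric membranes by Hoppe \cite{Ho}. The closest works in method are those of Wong \cite{W}, whose continuation criterion for axially symmetric membranes is a counterpart of Proposition~\ref{prop:cont} in another gauge, and of Cai and Liu \cite{CL}, who prove blow-up for \eqref{eq:main} by studying a first order system along its characteristics. What we add is the bound of Proposition~\ref{prop:key}, together with the observation that it suffices.

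In Section~\ref{sec:local} we derive the system for $u,v$ and a continuation criterion. The only result quoted without proof is the textbook local existence theorem for symmetric hyperbolic systems. In Section~\ref{sec:stab} we prove the theorem. We end with a supplement, not used in the proof, which recovers pointwise decay for the first derivatives of the perturbation.

\section{Local existence and continuation}\label{sec:local}

\subsection{Riemann invariants}
Where $L>0$ there are unique $\theta,\omega\in(-\frac\pi2,\frac\pi2)$ with
\begin{equation}\label{eq:angles}
\phi_r=\tan\theta,\qquad \phi_t=\frac{\sin\omega}{\cos\theta}.
\end{equation}
We put
\[
u=\theta+\omega,\qquad v=\theta-\omega,\qquad
D_+=\partial_t+\cos u\,\partial_r,\qquad D_-=\partial_t-\cos v\,\partial_r .
\]
In the coordinates $(t,r,z)$, the null vectors $(1,\cos u,\sin u)$ and $(1,-\cos v,-\sin v)$ are tangent to the graph. The catenoid corresponds to $u=v=\arcsin(1/r)$.

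\begin{lemma}\label{lem:sys}
If $\phi$ is a smooth time-like solution of \eqref{eq:main}, then
\begin{equation}\label{eq:sys}
D_-u=S,\qquad D_+v=-S,\qquad\text{where}\quad S=k(r)(\sin u+\sin v),
\end{equation}
with $k(r)=\frac1{2r}$. Conversely, for this $k$, every smooth solution of \eqref{eq:sys} on $[0,T]\times(1,\infty)$ with $|u|,|v|<\frac\pi2$ comes from a smooth time-like solution $\phi$ of \eqref{eq:main}, which is unique up to an additive constant.
\end{lemma}

\begin{proof}
The relations \eqref{eq:angles} give $\sqrt L=\cos\omega/\cos\theta$. So the identity $\partial_t\phi_r=\partial_r\phi_t$ and the equation \eqref{eq:main} read
\begin{equation}\label{eq:pair}
\partial_t\tan\theta=\partial_r\Big[\frac{\sin\omega}{\cos\theta}\Big],\qquad
\partial_t\tan\omega=\partial_r\Big[\frac{\sin\theta}{\cos\omega}\Big]+\frac{\sin\theta}{r\cos\omega}.
\end{equation}
After multiplication by $\cos^2\theta$ and $\cos^2\omega$ respectively, these become
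\begin{align*}
\theta_t&=\sin\theta\sin\omega\;\theta_r+\cos\theta\cos\omega\;\omega_r,\\
\omega_t&=\cos\theta\cos\omega\;\theta_r+\sin\theta\sin\omega\;\omega_r+r^{-1}\sin\theta\cos\omega .
\end{align*}
Their sum and difference are \eqref{eq:sys}. Conversely, if $|u|,|v|<\frac\pi2$, then $|\theta|,|\omega|<\frac\pi2$ and \eqref{eq:sys} gives back \eqref{eq:pair}. The first equation in \eqref{eq:pair} allows us to solve \eqref{eq:angles} for $\phi$, and the second is then \eqref{eq:main}.
\end{proof}

\subsection{Estimates along characteristics}
For the rest of this section $k$ is any smooth function. The system \eqref{eq:sys} makes sense for all real $u,v$, and its characteristics, the integral curves of $D_\pm$, have speed at most $1$.

\begin{lemma}\label{lem:speed}
Two smooth solutions of \eqref{eq:sys} which agree on the base of a triangle $\{t\ge0,\ |r-r_0|\le t_0-t\}$ agree on the whole triangle.
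\end{lemma}

\begin{proof}
Call the solutions $(u,v)$ and $(\tilde u,\tilde v)$, and let $m(t)$ be the maximum of $|u-\tilde u|+|v-\tilde v|$ over the slice of the triangle at time $t$. With $D_\pm$ formed from $(u,v)$,
\[
|D_-(u-\tilde u)|=|S-\tilde S+(\cos v-\cos\tilde v)\,\tilde u_r|\le Cm(t),
\]
and likewise $|D_+(v-\tilde v)|\le Cm(t)$. Backward characteristics stay in the triangle, so $m(t)\le2C\int_0^tm$. Gr\"onwall's inequality gives $m=0$.
\end{proof}

\begin{lemma}\label{lem:der}
Let $(u,v)$ be a smooth solution of \eqref{eq:sys}, and let $w=\cos u+\cos v$ and $R=(\sin v-\sin u)S$. Then
\begin{equation}\label{eq:der}
D_-(wu_r)=wS_r+Ru_r,\qquad D_+(wv_r)=-wS_r+Rv_r,
\end{equation}
where $S_r=k'(\sin u+\sin v)+k(\cos u\;u_r+\cos v\;v_r)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:sys} in $r$ gives
\[
D_-u_r=S_r-\sin v\;u_rv_r,\qquad D_+v_r=-S_r+\sin u\;u_rv_r .
\]
Since $D_+-D_-=w\,\partial_r$, we have $D_-v=-S-wv_r$ and $D_+u=S+wu_r$, whence
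\[
D_-w=R+w\sin v\;v_r,\qquad D_+w=R-w\sin u\;u_r .
\]
When the product rule is applied, the terms containing $u_rv_r$ cancel.
\end{proof}

\subsection{Local existence}
We use the following classical theorem; see \cite[Chapter 16, \S1]{T}, and also \cite{K}. \emph{Let $M(r,U)$ be a symmetric matrix and $F(r,U)$ a vector, both smooth in $(r,U)\in\R\times\R^2$ and $\ell$-periodic in $r$. For smooth $\ell$-periodic data, the system $U_t=M(r,U)U_r+F(r,U)$ has a unique smooth $\ell$-periodic solution on a maximal interval $[0,T_*)$, with $T_*>0$. If $T_*<\infty$, then $|U|+|U_r|$ is unbounded on $[0,T_*)\times\R$.} The theorem applies to \eqref{eq:sys}, where $M$ is diagonal.

\begin{prop}\label{prop:cont}
Let $k$ and the initial data be smooth and $\ell$-periodic, and let $(u,v)$ be the maximal solution of \eqref{eq:sys}. If $|u|,|v|\le c$ on $[0,T_*)\times\R$ for some $c<\frac\pi2$, then $T_*=\infty$.
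\end{prop}

\begin{proof}
We have $w\ge2\cos c>0$. Let $n(t)=1+\max_r(|wu_r|+|wv_r|)$. The right hand sides in \eqref{eq:der} are bounded in absolute value by $Cn(t)$, so integration along characteristics gives $n(t)\le2n(0)+2C\int_0^tn$. By Gr\"onwall's inequality, $u_r$ and $v_r$ would be bounded on $[0,T_*)\times\R$ if $T_*$ were finite.
\end{proof}

\section{Stability away from the collar}\label{sec:stab}

We can now prove the theorem of Krieger and Lindblad. The second part of the statement below contains \cite[Theorem 3.1]{KL}, where $N\ge10$ and $\kappa_0$ is sufficiently small. The solution coincides with $Q$ near $r=1$, so it joins the static lower half of the catenoid smoothly across the collar.

\begin{theorem}\label{thm:main}
Let $f,g\in C_0^\infty(1,2)$ and $\lambda>1$, and put $A=1+\sup(|f'|+|g|)$. If $0\le T<\lambda-A$, then \eqref{eq:main} has a unique smooth time-like solution $\phi=Q+\eps$ on $[0,T]\times(1,\infty)$ such that $\eps$ vanishes near $r=1$ and
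\[
(\eps,\eps_t)|_{t=0}=\big(f(\cdot/\lambda),\,\lambda^{-1}g(\cdot/\lambda)\big).
\]
The perturbation $\eps$ is supported in the trapezoid
\[
\Omega=\{0\le t\le T,\ \lambda-t\le r\le2\lambda+t\}.
\]

In particular, if $N\ge2$ and
\begin{equation}\label{eq:small}
\sum_{1\le\alpha\le N}\|\partial_r^\alpha f\|_{L^2_{rdr}}+\sum_{0\le\alpha\le N-1}\|\partial_r^\alpha g\|_{L^2_{rdr}}<\kappa_0,
\end{equation}
then the solution exists on $[0,\lambda-1-\kappa_0]$. For $\kappa_0\le1$ it thus exists on $[0,\lambda-C_1]$ with $C_1=2$.
\end{theorem}

\begin{proof}
The second part follows from the first, since \eqref{eq:small} and the Cauchy--Schwarz inequality give $A-1\le\int_1^2(|f''|+|g'|)\,dr<\kappa_0$. For uniqueness, suppose that two solutions have the same data and equal $Q$ for $r\le1+\eta$. Their angles agree by Lemma~\ref{lem:speed}, applied in time steps of length $\eta/2$, and so the solutions agree. It remains to construct the solution.

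\smallskip
\noindent{\bf Removing the collar.} The interval $J=[\lambda-T,2\lambda+T]$ lies in $(1,3\lambda)$. Choose a smooth $3\lambda$-periodic function $\rho>1$ with $\rho(r)=r$ near $J$, and set
\[
k=\frac{\rho'}{2\rho},\qquad q=\arcsin\frac1\rho .
\]
Then $u=v=q$ is a static solution of \eqref{eq:sys}, because $-q'\cos q=\rho'/\rho^2=2k\sin q$. Near $J$ we have $k=\frac1{2r}$, and $q$ is the angle of the catenoid.

The given data are time-like, since $|g|<\lambda$. Let $(u,v)|_{t=0}$ be their angles on $[\lambda,2\lambda]$ and $(q,q)$ on the rest of $[0,3\lambda]$. This extends to a smooth periodic function. Now $\sin\theta=\phi_r/\sqrt{1+\phi_r^2}$ is a $1$-Lipschitz function of $\phi_r$, equal to $1/r$ when $\phi_r=Q'$. Hence, for $t=0$ and $\lambda\le r\le2\lambda$,
\begin{equation}\label{eq:data}
\Big|\sin\theta-\frac1r\Big|\le\frac{|f'(r/\lambda)|}{\lambda},\qquad |\sin\omega|\le\frac{|g(r/\lambda)|}{\lambda}.
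\end{equation}
So $|\sin\theta|+|\sin\omega|\le A/\lambda<1$. By the addition formula, and since $|x|\le\frac\pi2|\sin x|$ for $|x|\le\frac\pi2$, we get
\begin{equation}\label{eq:init}
|\sin u|,|\sin v|\le\frac A\lambda,\qquad |u|,|v|<\frac\pi2\qquad\text{on the base of }\Omega .
\end{equation}

Let $(u,v)$ be the maximal periodic solution, defined for $t<T_*$. Its data equal $(q,q)$ on $[-\lambda,\lambda]$ and on $[2\lambda,4\lambda]$. For $t\le T$, $t<T_*$, Lemma~\ref{lem:speed} therefore gives
\begin{equation}\label{eq:outside}
u=v=q\qquad\text{if}\quad0\le r\le\lambda-t\quad\text{or}\quad2\lambda+t\le r\le3\lambda .
\end{equation}

\smallskip
\noindent{\bf The maximum principle.} Between these two regions we have the following bound.

\begin{prop}\label{prop:key}
In $\Omega\cap\{t<T_*\}$ we have $\displaystyle|\sin u|,|\sin v|\le\frac{A}{\lambda-t}$.
\end{prop}

\begin{proof}[Proof of the proposition]
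Let $B>A$ and $h(t)=B/(\lambda-t)$. It is enough to show that the four functions $\pm\sin u-h$, $\pm\sin v-h$ are negative. They are negative on the base of $\Omega$ by \eqref{eq:init}, and on its slanted sides, where $\sin u=\sin v=1/r$ by \eqref{eq:outside}.

If the claim fails, choose by compactness a point of failure with the least $t$. At this point $t>0$ and $\lambda-t<r<2\lambda+t$, all four functions are $\le0$, and one of them vanishes. That function is negative in $\Omega$ at earlier times, so its derivatives along $D_+$ and $D_-$ are both $\ge0$. But at the same point \eqref{eq:sys} gives
\[
|D_-\sin u|,\ |D_+\sin v|\ \le\ |S|\ \le\ \frac hr\ <\ \frac h{\lambda-t}\ =\ D_\pm h,
\]
so one of these two derivatives is negative. This is a contradiction.
\end{proof}

\noindent{\bf Conclusion.} By the proposition, \eqref{eq:outside} and periodicity,
\[
|\sin u|,|\sin v|\le\sigma:=\max\Big\{\frac A{\lambda-T},\ \max\frac1\rho\Big\}<1
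\]
for all $r$ and all $t\le T$ with $t<T_*$. Initially $|u|,|v|<\frac\pi2$, so by continuity $|u|,|v|\le\arcsin\sigma<\frac\pi2$ at all these times. Proposition~\ref{prop:cont} now rules out $T_*\le T$.

Keep $(u,v)$ on $[0,T]\times J$, and put $u=v=\arcsin(1/r)$ on the rest of $[0,T]\times(1,\infty)$. By \eqref{eq:outside}, and since $\rho(r)=r$ near $J$, this is a smooth solution of \eqref{eq:sys} with $k=\frac1{2r}$. Lemma~\ref{lem:sys} turns it into a smooth time-like solution $\phi$ of \eqref{eq:main}, which has the required data for the right choice of the additive constant. Outside $\Omega$ we have $\omega=0$, so $\phi_t=0$ and $\phi(t,r)=\phi(0,r)=Q(r)$.
\end{proof}

\subsection*{A supplement on decay}
The higher order bounds in the bootstrap of \cite{KL} are not part of the statement of the theorem, and we do not reprove them. For first derivatives, however, the same maximum principle gives the decay rate $\langle t\rangle^{-1/2}$ found there, in a slightly sharper form.

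\begin{prop}
Let $\mu=\sup(|f''|+|g'|)$. For $0\le t\le\lambda-2A$, the solution of Theorem~\ref{thm:main} satisfies, with an absolute constant $C$,
\[
|\eps_t|+|\eps_r|\le\frac{C\mu}{\sqrt{\lambda(\lambda-t)}}\le C\mu\,\langle t\rangle^{-\frac12}.
\]
\end{prop}

\begin{proof}
We may assume $\mu>0$. Take $T=\lambda-2A$ and write $s=\lambda-t$. In $\Omega$ we have $r\ge s\ge2$, and $|u|,|v|\le\frac\pi6$ by Proposition~\ref{prop:key}. For $a=\sin u-\frac1r$ and $b=\sin v-\frac1r$, the system \eqref{eq:sys} gives
\[
D_-a=\cos u\,\frac{a+b}{2r}+\frac{\cos u-\cos v}{r^2},\qquad
D_+b=-\cos v\,\frac{a+b}{2r}+\frac{\cos u-\cos v}{r^2},
\]
where $|\cos u-\cos v|=|\tan\theta|\,|a-b|\le|a|+|b|$. Put
\[
X=\frac{3\mu\,e^{3/s}}{\sqrt{\lambda s}},\qquad Y=\frac{r-s+1}{s}\,X .
\]
We claim that $|a|<X$, $|b|<X$ and $|b|<Y$ in $\Omega$. This holds on the slanted sides, where $a=b=0$. It holds on the base, where \eqref{eq:data} gives
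\[
|a|,|b|\le\Big|\sin\theta-\frac1r\Big|+|\omega|\le\frac2\lambda\,(|f'|+|g|)(r/\lambda)\le\frac{2\mu}{\lambda}\cdot\frac{r-\lambda}{\lambda}.
\]
At a point of failure with the least $t$ we would have $|a|+|b|\le X+Y=(r+1)X/s$, and therefore
\[
|D_-a|,\ |D_+b|\le\frac Xs\Big(1+\frac1r\Big)\Big(\frac12+\frac1r\Big)\le\frac Xs\Big(\frac12+\frac2s\Big).
\]
This is strictly less than both $D_\pm X=\frac Xs(\frac12+\frac3s)$ and $D_+Y\ge\frac Xs(1+\cos u)>\frac32\cdot\frac Xs$. We get a contradiction as in Proposition~\ref{prop:key}, which proves the claim.

Finally, $(\phi_t,\phi_r)$ is a fixed smooth function of $(\sin u,\sin v)\in[-\frac12,\frac12]^2$, and its value at $(\frac1r,\frac1r)$ is $(0,Q'(r))$. Hence $|\eps_t|+|\eps_r|\le C(|a|+|b|)\le2CX$ in $\Omega$, while $\eps=0$ elsewhere.
\end{proof}

\end{document}
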